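\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{parskip}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\def\Z{\mathbf{Z}}
\def\RR{\mathbb{R}}

\title{A short proof of the three subgroup common transversal theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Loukaki and Spyridakis that decides
whether three subgroups of equal order in a finite abelian group have a common
transversal. Once transversals are replaced by equidistributed sequences of a
fixed length, two elementary reductions take every triple of subgroups to one
standard configuration.
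\end{abstract}

\maketitle

\section{Introduction}

A \emph{transversal} of a subgroup of an abelian group is a set that meets each
of its cosets exactly once. For a lattice in $\RR^d$ such a set is also called
a \emph{fundamental domain}. Motivated by Steinhaus's problem on the rotations
of the integer lattice, Kolountzakis~\cite{Kol97} asked in 1997:
\begin{center}
Which finite families of subgroups of equal finite index\\
in an abelian group have a transversal in common?
\end{center}
Two subgroups always have one, whereas the three subgroups of order $2$ in the
Klein group do not. Kolountzakis gave a positive answer when the sum of the
subgroups is direct. Aivazidis, Loukaki and Sambale~\cite[Thm.~B]{ALS24}
treated three cyclic subgroups, and Loukaki and Spyridakis~\cite[Thm.~A]{LS26}
then settled the case of three arbitrary subgroups of a finite abelian group.
(For work towards four or more subgroups see~\cite{Lou26}.) Our purpose is to
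give a short proof of the Loukaki--Spyridakis theorem, which is the following.

\begin{maintheorem}\label{thm:A}
Let $X,Y,Z$ be subgroups of the same order in a finite abelian group $G$. Put
$S=X+Y+Z$ and $N=X\cap Y\cap Z$. A common transversal of $X,Y,Z$ in $G$ fails
to exist if and only if the Sylow $2$-subgroups $(X/N)_2$, $(Y/N)_2$, $(Z/N)_2$
are non-trivial and cyclic, and
\[
(S/N)_2=(X/N)_2\oplus(Y/N)_2=(X/N)_2\oplus(Z/N)_2=(Y/N)_2\oplus(Z/N)_2 .
\]
\end{maintheorem}

In~\cite{LS26} the condition is printed with $G$ in place of $S$. The proof
there begins by assuming $G=S$, so the statement above is the one it
establishes. The distinction is needed: the three subgroups of order $2$ in a
Klein subgroup of $\Z_2^3$ have no common transversal in $\Z_2^3$, although no
two of them generate that group.

The condition in Theorem~\ref{thm:A} forces $[S:X]$ to be even, which gives

\begin{corollary}[\cite{LS26}]
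In a finite abelian group, any three subgroups of the same odd index have a
common transversal.
\end{corollary}

The proof in~\cite{LS26}, the only one we know of, passes to $p$-groups and
treats in turn $G=X\oplus Y$, $G=X+Y$ and $G=X+Y+Z$. It uses three specially
constructed families of maps, two inductions with three cases each, and
separate constructions for the configurations at which these inductions break
down when $p=2$. It also quotes the cyclic case from~\cite{ALS24}, a theorem of
M.~Hall~\cite{Hal52}, and the abelian case of the Hall--Paige theorem.

We avoid this case analysis by letting the three orders differ. Put $n=[S:X]$
and regard a common transversal in $S$ as a sequence of length $n$ that is
equidistributed modulo each of $X,Y,Z$. \emph{As long as $n$ is kept fixed},
the existence of such a sequence is unaffected by the replacements
\[
X\longmapsto X+(Y\cap Z)\qquad\text{and}\qquad X\longmapsto X\cap(Y+Z).
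\]
The reason is that undoing the first involves only the cosets of $X$, while
undoing the second involves only the cosets of $Y$ and $Z$, and so is a
bipartite matching problem. Repeated replacements lead, modulo the common
intersection, to the two axes and the diagonal of a group $Q\times Q$. There
the sum of the elements of $Q$ is the only obstruction. All primes are handled
at once. Beyond elementary group theory, the only result we use without proof
is K\H{o}nig's theorem on regular bipartite graphs.

Several ingredients come from earlier work. The sections
$(X\cap(Y+Z))/((X\cap Y)+(X\cap Z))$, which our replacements isolate, go back
to Dedekind~\cite{Ded00} and are central in~\cite[\S3.2]{LS26}. A construction
for the case $X\cap(Y+Z)=\{0\}$ is in~\cite[\S5]{ALS24}. Simultaneous tilings
with weights or multiplicities are studied in~\cite{KP22} and~\cite{Spe26}; the
latter treats two lattices by a bipartite rounding argument. The answer for
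$Q\times Q$ is known from the work of Paige~\cite{Pai47} and
Wanless~\cite{Wan02}, and we reprove it by Hall's exchange
argument~\cite{Hal52}. Our contribution is the reduction at fixed length in
Lemmas~\ref{lem:up} and~\ref{lem:down}, and the deduction of
Theorem~\ref{thm:A} from it.

The result on lattices in~\cite[Thm.~B]{LS26} follows just as it does there.

\begin{maintheorem}\label{thm:B}
Suppose that $K,L,M$ are full-rank lattices of equal volume in $\RR^d$ and that
$\Lambda=K+L+M$ is a lattice. Put $H=K\cap L\cap M$. Then $K,L,M$ have no
common fundamental domain if and only if $(K/H)_2$, $(L/H)_2$, $(M/H)_2$ are
non-trivial and cyclic and $(\Lambda/H)_2$ is the direct sum of any two of
them.
\end{maintheorem}

In what follows $G$ is a finite abelian group, $\Z_k$ is the cyclic group of
order $k$, and $A_2$ is the Sylow $2$-subgroup of $A$. We use freely that
$(A+B)_2=A_2+B_2$ and $(A\cap B)_2=A_2\cap B_2$ for $A,B\le G$, and we identify
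$(A/B)_2$ with $A_2/B_2$ when $B\le A$.

Section~\ref{sec:bij} collects the classical combinatorial facts that we need.
The two reductions are proved in Section~\ref{sec:red}, and the configuration
to which they lead is treated in Section~\ref{sec:reduced}.
Theorems~\ref{thm:A} and~\ref{thm:B} are deduced in Section~\ref{sec:proof},
and Section~\ref{sec:ex} works through an example.

\section{Colourings and bijections}\label{sec:bij}

K\H{o}nig's theorem~\cite{Kon16} states that the edges of a finite $d$-regular
bipartite multigraph can be partitioned into $d$ perfect matchings. We use it
through the following standard consequence.

\begin{lemma}\label{lem:konig}
Suppose that two partitions of a finite set $I$ are given, and that $d$ divides
the size of every block. Then $I$ can be coloured with $d$ colours so that, in
every block of either partition, all colours occur equally often.
\end{lemma}

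\begin{proof}
After subdividing, we may assume that every block has size $d$. Take the blocks
of the two partitions as the two vertex classes of a bipartite multigraph, with
one edge for each $i\in I$, joining the two blocks that contain $i$. This
multigraph is $d$-regular. Partition its edges into $d$ perfect matchings and
use these as colour classes.
\end{proof}

The next lemma is M.~Hall's theorem~\cite{Hal52}. We include a version of his
exchange argument to keep the paper self-contained. If $Q$ is an abelian group
and $D\subseteq Q$, the \emph{differences} of a map $f:D\to Q$ are the elements
$f(a)-a$ for $a\in D$, counted with multiplicity and in any order.

\begin{lemma}\label{lem:hall}
Let $Q$ be an abelian group of order $m$ and let $b_1,\dots,b_m\in Q$ have sum
$0$. Then some permutation of $Q$ has differences $b_1,\dots,b_m$.
\end{lemma}

\begin{proof}
For $k=0,\dots,m-1$ we construct an injection from a $k$-element subset of $Q$
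into $Q$ with differences $b_1,\dots,b_k$. This suffices: the last injection
extends to a permutation, and since the differences of a permutation sum to
$0$, the remaining difference is $b_m$.

For $k=0$ take the empty map. Let $1\le k\le m-1$, and let $f:D\to Q$ be an
injection with differences $b_1,\dots,b_{k-1}$. As $|D|\le m-2$, there are
distinct $c_{-1},c_0\in Q\setminus f(D)$. Put $s=c_{-1}+c_0-b_k$, and for
$j=1,2,\dots$ define
\[
a_j=s-c_{j-1},\qquad c_j=f(a_j),
\]
stopping as soon as $a_j\notin D$. The elements $c_0,c_1,\dots$ arise by
iterating the injective partial map $c\mapsto f(s-c)$ from a point outside its
image, so they are distinct. Hence the process stops at some $a_r\notin D$, and
$a_1,\dots,a_r$ are distinct.

Define $f'$ on $D\cup\{a_r\}$ by $f'(a_j)=c_{j-2}$ for $1\le j\le r$, and
$f'=f$ elsewhere. It is injective, because $c_{-1},\dots,c_{r-2}$ are distinct
and $f$ takes none of these values outside $\{a_1,\dots,a_{r-1}\}$. Moreover
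$f'(a_1)-a_1=c_{-1}+c_0-s=b_k$, and
\[
f'(a_{j+1})-a_{j+1}=c_{j-1}+c_j-s=f(a_j)-a_j\qquad(1\le j<r).
\]
So $f'$ has differences $b_1,\dots,b_k$.
\end{proof}

In the language of Latin squares, the following consequence concerns
$\lambda$-plexes of the Cayley table of $Q$, with repeated cells allowed;
compare~\cite{Pai47} for $\lambda=1$ and~\cite{Wan02} in general.

\begin{proposition}\label{prop:plex}
Let $Q$ be an abelian group of order $m$ and let $\lambda$ be a positive
integer. The following are equivalent.
\begin{enumerate}
\item[(a)] There are sequences $(u_i)$ and $(v_i)$ of length $\lambda m$ in $Q$
such that each of $(u_i)$, $(v_i)$, $(v_i-u_i)$ takes every value in $Q$
exactly $\lambda$ times.
\item[(b)] $\lambda$ is even, or $Q_2$ is trivial or non-cyclic.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\sigma$ be the sum of all elements of $Q$. Cancelling $q$ against $-q$
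shows that $\sigma$ is the sum of the elements of
$\{q\in Q\mid 2q=0\}\cong\Z_2^t$. Hence $2\sigma=0$, and $\sigma\ne0$ exactly
when $t=1$, that is, when $Q_2$ is non-trivial and cyclic. So (b) says that
$\lambda\sigma=0$.

If (a) holds, then
$\lambda\sigma=\sum_i(v_i-u_i)=\lambda\sigma-\lambda\sigma=0$.

Conversely, let $\lambda\sigma=0$, and take $\lambda$ lists, each containing
every element of $Q$ once. If $\sigma=0$, each list has sum $0$. Otherwise
$\lambda$ is even. In that case arrange the lists in pairs, and in each pair
exchange the entry $0$ of the first list with the entry $\sigma$ of the second.
The two sums become $\sigma+\sigma=0$ and $\sigma-\sigma=0$. In both cases
Lemma~\ref{lem:hall} gives permutations $f_1,\dots,f_\lambda$ of $Q$ with these
lists as their differences. The $\lambda m$ pairs $(a,f_j(a))$, for $a\in Q$
and $1\le j\le\lambda$, are the required pairs $(u_i,v_i)$.
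\end{proof}

\section{Notation and reductions}\label{sec:red}

This section contains the two steps on which the proof rests.

\subsection{Notation}

Fix a positive integer $n$. Let $(X,Y,Z)$ be a triple of subgroups of $G$,
\emph{not necessarily of the same order}, with sum $S=X+Y+Z$. Its
\emph{indices} are $[S:X]$, $[S:Y]$ and $[S:Z]$, and it is \emph{admissible} if
all three divide $n$.

A sequence $g_1,\dots,g_n$ in $S$, with repetitions allowed, is \emph{uniform
modulo $X$} if every coset of $X$ in $S$ contains exactly $n/[S:X]$ of its
terms. It is \emph{balanced} for $(X,Y,Z)$ if it is uniform modulo each of $X$,
$Y$ and $Z$. When all three indices equal $n$, a balanced sequence is just an
enumeration of a common transversal in $S$.

These notions always refer to the sum of the triple under consideration. That
sum may change when the triple changes, but $n$ never does.

\subsection{Reductions}

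The first reduction enlarges one subgroup.

\begin{lemma}\label{lem:up}
Let $(X,Y,Z)$ be admissible with sum $S$. Put $X'=X+(Y\cap Z)$ and $d=[X':X]$.
Then $(X',Y,Z)$ is admissible, with indices $[S:X]/d$, $[S:Y]$, $[S:Z]$. It has
a balanced sequence if and only if $(X,Y,Z)$ has one.
\end{lemma}

\begin{proof}
The sum is still $S$, which gives the indices. A sequence that is uniform
modulo $X$ is also uniform modulo $X'$, so a balanced sequence for $(X,Y,Z)$ is
balanced for $(X',Y,Z)$.

Conversely, take a balanced sequence for $(X',Y,Z)$. Each coset of $X'$ in $S$
consists of $d$ cosets of $X$ and contains $d\cdot n/[S:X]$ terms. Assign
$n/[S:X]$ of these terms to each of the $d$ cosets. Since $X'=X+(Y\cap Z)$,
each term can be moved into its assigned coset by adding an element of
$Y\cap Z$. This makes the sequence uniform modulo $X$ and does not change it
modulo $Y$ or $Z$.
\end{proof}

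The second reduction shrinks one subgroup, and the sum with it.

\begin{lemma}\label{lem:down}
Let $(X,Y,Z)$ be admissible with sum $S$. Put $X'=X\cap(Y+Z)$ and $d=[X:X']$.
Then $(X',Y,Z)$ is admissible, with indices $[S:X]$, $[S:Y]/d$, $[S:Z]/d$. It
has a balanced sequence if and only if $(X,Y,Z)$ has one.
\end{lemma}

\begin{proof}
The new sum is $S'=Y+Z$. Since $X+S'=S$ and $X\cap S'=X'$, we have $[S:S']=d$,
and the natural map $S'/X'\to S/X$ is an isomorphism. This gives the indices.

Choose a transversal $R$ of $S'$ in $S$ with $R\subseteq X$. A sequence
$g_1,\dots,g_n$ in $S$ can be written uniquely as
\[
g_i=r_i+h_i,\qquad r_i\in R,\quad h_i\in S'.
\]
We make two observations.
\begin{enumerate}
\item[(i)] Since $g_i\equiv h_i\pmod X$ and $S'/X'\cong S/X$, the sequence
$(g_i)$ is uniform modulo $X$ in $S$ if and only if $(h_i)$ is uniform modulo
$X'$ in $S'$.
\item[(ii)] Each coset of $Y$ in $S$ is uniquely of the form $r+C$ with
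$r\in R$ and $C\in S'/Y$. Hence $(g_i)$ is uniform modulo $Y$ in $S$ if and
only if $(h_i)$ is uniform modulo $Y$ in $S'$ and, on each block
$\{i\mid h_i\in C\}$, the $r_i$ take all values in $R$ equally often. The same
holds for $Z$.
\end{enumerate}
So if $(g_i)$ is balanced for $(X,Y,Z)$, then $(h_i)$ is balanced for
$(X',Y,Z)$.

Conversely, let $(h_i)$ be balanced for $(X',Y,Z)$. Partition $\{1,\dots,n\}$
once according to $h_i+Y$ and once according to $h_i+Z$. The blocks have sizes
$d\cdot n/[S:Y]$ and $d\cdot n/[S:Z]$, and these are multiples of $d$ because
$(X,Y,Z)$ is admissible. Apply Lemma~\ref{lem:konig} with $R$ as the set of
colours, and let $r_i$ be the colour of $i$. By (i) and (ii), the sequence
$(r_i+h_i)$ is balanced for $(X,Y,Z)$.
\end{proof}

By symmetry, both lemmas may be applied to any of the three members of a
triple.

\section{The case of a reduced triple}\label{sec:reduced}

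Call a triple \emph{reduced} if each of its members contains the intersection
of the other two and is contained in their sum. These are the triples that
neither reduction can change. Equivalently,
\[
X\cap Y=X\cap Z=Y\cap Z\qquad\text{and}\qquad X+Y=X+Z=Y+Z .
\]

\begin{proposition}\label{prop:reduced}
Let $(X,Y,Z)$ be admissible and reduced, with sum $S$, and put $Q=S/Z$. Then
all three indices equal $|Q|$. The triple has no balanced sequence if and only
if $n/|Q|$ is odd and $Q_2$ is non-trivial and cyclic.
\end{proposition}

\begin{proof}
Write $g\in S$ as $g=x+y$ with $x\in X$ and $y\in Y$, and set
\[
u(g)=-y+Z,\qquad v(g)=x+Z .
\]
Since $X\cap Y\le Z$, these are well-defined homomorphisms $S\to Q$. Since
$X+Z=Y+Z=S$, the map $(u,v):S\to Q\times Q$ is onto. Furthermore
\[
\ker u=X+(Y\cap Z)=X,\qquad \ker v=Y+(X\cap Z)=Y,\qquad \ker(v-u)=Z .
\]
Thus all three indices equal $|Q|$, and $g_1,\dots,g_n$ is balanced exactly
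when each of $(u(g_i))$, $(v(g_i))$, $(v(g_i)-u(g_i))$ takes every value in $Q$
precisely $n/|Q|$ times. As $(u,v)$ is onto, Proposition~\ref{prop:plex} with
$\lambda=n/|Q|$ finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:proof}

It remains to follow the Sylow $2$-subgroups through the reductions.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
As in~\cite[Lemma~2.2]{ALS24}, we may work inside $S$. Indeed, if $T$ is a
common transversal in $G$, then $T\cap S$ is one in $S$. If $F$ is one in $S$
and $P$ is a transversal of $S$ in $G$, then $F+P$ is one in $G$. Put
$n=[S:X]$. Then $(X,Y,Z)$ is admissible, and it has a common transversal if and
only if it has a balanced sequence.

The three direct decompositions in the theorem say exactly that
$(X_2,Y_2,Z_2)$ is reduced. When they hold,
$X_2/N_2\cong S_2/Z_2\cong Y_2/N_2\cong S_2/X_2\cong Z_2/N_2$. So the condition
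in the theorem is equivalent to
\begin{equation}\label{eq:start}
(X_2,Y_2,Z_2)\text{ is reduced, and }S_2/Z_2\text{ is non-trivial and cyclic.}
\end{equation}

Apply Lemmas~\ref{lem:up} and~\ref{lem:down}, to any member of the triple, for
as long as a step with $d>1$ is available. Each step divides one or two of the
indices by $d$ and leaves the rest unchanged. So the process ends, at an
admissible reduced triple $(X^*,Y^*,Z^*)$ with sum $S^*$. Put $Q=S^*/Z^*$. By
the two lemmas and Proposition~\ref{prop:reduced}, the subgroups $X,Y,Z$ have
no common transversal if and only if
\begin{equation}\label{eq:end}
n/|Q|\text{ is odd, and }Q_2\text{ is non-trivial and cyclic.}
\end{equation}
We show that \eqref{eq:start} and \eqref{eq:end} are equivalent.

Assume \eqref{eq:start}. Taking Sylow $2$-subgroups commutes with sums and
intersections, so no step changes the reduced triple $(X_2,Y_2,Z_2)$. Hence
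$Q_2=S_2/Z_2$. This group is non-trivial and cyclic, and its order is the
largest power of $2$ dividing $[S:Z]=n$. Thus \eqref{eq:end} holds.

Assume \eqref{eq:end}. In the course of the process each of the three indices
falls from $n$ to $|Q|$. So every $d$ that occurs divides $n/|Q|$ and is odd.
But $d$ is the index between the old and the new subgroup at its step, so these
two have the same Sylow $2$-subgroup. Hence
$(X_2,Y_2,Z_2)=(X^*_2,Y^*_2,Z^*_2)$, which is reduced, and $S_2/Z_2=Q_2$. Thus
\eqref{eq:start} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The passage from $G$ to $S$ above did not use finiteness. So $K,L,M$ have a
common fundamental domain in $\RR^d$ if and only if they have a common
transversal in $\Lambda$. By projecting and lifting, this happens if and only
if $K/H$, $L/H$, $M/H$ have one in $\Lambda/H$. The lattices $K,L,M$ have the
same finite index in $\Lambda$, because their volumes agree. Hence $\Lambda/H$
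is finite, and the three quotients have equal order, trivial intersection and
sum $\Lambda/H$. Now apply Theorem~\ref{thm:A}.
\end{proof}

\section{An example}\label{sec:ex}

The following example shows why the length $n$ must be kept during the
reductions. In $G=\Z_4\times\Z_4$ take
\[
X=\langle(1,0)\rangle,\qquad Y=\langle(0,1)\rangle,\qquad
Z=\langle(1,2)\rangle,
\]
so that $n=4$. Lemma~\ref{lem:up} replaces $Y$ by
$Y'=Y+(X\cap Z)=2\Z_4\times\Z_4$. Lemma~\ref{lem:down} then replaces $Y'$ by
$Y''=Y'\cap(X+Z)=2\Z_4\times2\Z_4$. The indices go from $(4,4,4)$ to $(4,2,4)$
to $(2,2,2)$.

Modulo $\langle(2,0)\rangle$, the reduced triple $(X,Y'',Z)$ consists of the
three subgroups of order $2$ in a Klein group, so it has no common transversal.
It does, however, have the balanced sequence of length $4$
\[
(0,0),\quad(1,0),\quad(0,2),\quad(1,2).
\]
The cosets of $X$ partition the four positions as $\{1,2\},\{3,4\}$, and those
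of $Z$ partition them as $\{1,4\},\{2,3\}$. To undo the second step, give
positions $1,3$ the colour $(0,0)$ and positions $2,4$ the colour $(0,1)$. This
produces the sequence
\[
(0,0),\quad(1,1),\quad(0,2),\quad(1,3),
\]
which is balanced for $(X,Y',Z)$. To undo the first step, add
$(2,0)\in X\cap Z$ to the last two terms. The result is the common transversal
$\{(0,0),(1,1),(2,2),(3,3)\}$ of $X,Y,Z$.

\end{document}
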